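\documentclass{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,dsfont}
\usepackage[colorlinks]{hyperref}
\usepackage[sc]{mathpazo}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sphere}{\mathbb{S}^1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathds{1}_{#1}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Dt}{\mathsf{D}_\vartheta}
\newcommand{\Dl}{\mathsf{D}_\ell}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\title{Convexity of the optimal favorable region in a strongly hostile planar environment}
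\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the minimization of the positive principal Dirichlet eigenvalue with weight equal to $1$ on a set $D$ of prescribed measure and to $-\beta$ elsewhere. We prove that there is a universal constant $\beta_0$ such that, for $\beta\ge\beta_0$, the optimal set is convex in every bounded convex planar domain and for every value of the measure. Its boundary has positive curvature, as do all the level curves of the optimal eigenfunction. No symmetry or regularity of the domain, and no smallness of $D$, is required.
\end{abstract}
\noindent
{\footnotesize \textbf{AMS-Subject Classification}. 49R05, 49Q10; 35R35, 35P15, 92D25.}

\section{Introduction}

Given a bounded domain $\Omega\subset\R^N$, a set $D\subset\Omega$ of positive measure and $\beta>0$, put $m_D:=\ind{D}-\beta\ind{\Omega\setminus D}$ and
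\[
\lambda(D,\Omega):=\min\Big\{\int_\Omega|\nabla u|^2\,dx:\ u\in H^1_0(\Omega),\ \int_\Omega m_Du^2\,dx=1\Big\}.
\]
This is the positive principal eigenvalue of $-\Delta u=\lambda m_Du$ with Dirichlet boundary conditions. For $0<\delta<|\Omega|$ we study
\begin{equation}\label{eq:main}
\Lambda(\delta):=\min\big\{\lambda(D,\Omega):\ D\subset\Omega,\ |D|=\delta\big\}.
\end{equation}
The minimum is achieved by a superlevel set $D_\delta$ of the associated positive eigenfunction $u_\delta$, see \cite{CC}.

The problem comes from the logistic model $u_t-d\Delta u=m_Du-u^2$, in which $D$ is the favorable part of the habitat and $\beta$ measures the hostility of the rest. The population survives exactly when $d\,\lambda(D,\Omega)<1$, so $D_\delta$ is the best design for a reserve of size $\delta$. Its shape has been discussed since \cite{CC}, under various boundary conditions; see \cite{LLNP,MNP}. A basic question is whether, in the Dirichlet case, $D_\delta$ is convex whenever $\Omega$ is. The question was raised in \cite{CGIKO} for the composite membrane problem, of which \eqref{eq:main} is the high-contrast range. In that paper convexity is proved for small contrast, with a threshold depending on the domain and on the volume.

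In domains without symmetries, the shape of $D_\delta$ has been determined in the small volume regime. For Neumann conditions, $D_\delta$ is close to a half ball and concentrates at points of maximal mean curvature \cite{MPV3,FMPV}. For Dirichlet conditions it is close to a ball \cite{FV}. The other singular regime, $\beta\to+\infty$, is studied for Neumann conditions in \cite{MPV1}, and the regularity of free boundaries of this kind in \cite{CGK,FMP}. These results do not describe $D_\delta$ when it fills a substantial part of $\Omega$. Our main result does so for all volumes at once.

\begin{theorem}\label{thm:main}
There exists a universal constant $\beta_0$ with the following property. Let $\beta\ge\beta_0$, let $\Omega\subset\R^2$ be any bounded convex domain, and let $0<\delta<|\Omega|$. Then $D_\delta$ is convex, and $\partial D_\delta$ is a smooth curve with positive curvature. The same holds for $\{u_\delta>t\}$, for every $0<t<\max u_\delta$.
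\end{theorem}

The theorem does not follow from the usual concavity principles \cite{BL,CF}. Indeed, $u_\delta$ solves a semilinear equation whose nonlinearity is discontinuous and changes sign, and it is not log-concave in general. Moreover, solutions of semilinear problems in convex planar domains may have nonconvex level sets \cite{HNS}, even when they are stable \cite{Z}.

The proof is by deformation. It requires the following information, which holds for every $\beta$.

\begin{theorem}\label{thm:struct}
Let $\beta>0$, let $\Omega\subset\R^2$ be a bounded convex domain, and let $0<\delta<|\Omega|$. Then $D_\delta$ is unique up to null sets, and $u_\delta$ has exactly one critical point, a nondegenerate maximum.
\end{theorem}

We first let the habitat vary too, at a cost which is linear in its support function. This is a Minkowski-type problem in the sense of Jerison \cite{J}. Such problems have recently been used to prove uniqueness for the planar Lane--Emden equation \cite{BCDT}; see also \cite{CLPZZ}. Minimizers of the relaxed problem are stable enough that each directional derivative has two nodal domains, and we exploit this in the spirit of \cite{Lin,CaCh}. We can then take as independent variables the direction of the gradient and the classical $P$-function \cite{Sp}; a hodograph method for a related convexity problem appears in \cite{A}. In these variables the equation has a comparison principle, which gives uniqueness and, by duality, Theorem \ref{thm:struct}. Finally we use a continuity argument, as in \cite{CF,K}. The new ingredient here is a lower bound for the curvature of the level curves. It depends on second derivatives of the solution, and it is designed to survive the jump of the weight across $\partial D_\delta$.

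We do not settle the convexity question in full. The range $0<\beta<\beta_0$ is not covered by Theorem \ref{thm:main}, we have not computed $\beta_0$, and the method is two-dimensional.

{\bf Structure of the paper.} Section \ref{sec:relax} introduces the relaxed problem, and Section \ref{sec:crit} studies the critical points of its minimizers. Section \ref{sec:uniq} proves their uniqueness. The curvature estimate is in Section \ref{sec:curv}, and the two theorems are proved in Section \ref{sec:proofs}.

\bigskip
\textbf{Notation.}
\begin{itemize}
\item $b:=1+\beta$, $\ 2F(t):=\max\{-\beta t^2,\,t^2-b\}$ and $f:=F'$. Thus $f(t)=-\beta t$ for $0\le t<1$ and $f(t)=t$ for $t>1$.
\item A \emph{body} is a nonempty bounded open convex set $K\subset\R^2$, and $h_K$ is its support function.
\item We identify $\vartheta$ with $\nu=(\cos\vartheta,\sin\vartheta)\in\sphere$. The symbol $^\perp$ denotes counterclockwise rotation by $\pi/2$.
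\item $u_e:=\nabla u\cdot e$. Functions in $H^1_0(K)$ are extended by zero.
\end{itemize}

\section{A relaxed problem with variable habitat}\label{sec:relax}

Until Section \ref{sec:curv}, $\beta>0$ is arbitrary. For a body $K$ let
\[
\Ecal(K):=\inf\{b|D|:\ D\subset K,\ \lambda(D,K)\le1\}.
\]
Let $\Mcal$ be the set of finite nonnegative measures $\mu$ on $\sphere$ with $\int\nu\,d\mu=0$. Let $\Mcal^*$ consist of those not concentrated on a pair of antipodal points. We set
\[
W_\mu(K):=\int_{\sphere}h_K\,d\mu,\qquad \Gcal(\mu):=\inf_K\{\Ecal(K)+W_\mu(K)\}.
\]
The cost $W_\mu$ is translation invariant, and $\Gcal$ is weakly upper semicontinuous. Moreover $W_\mu(K)\ge c\diam K$, with $c>0$ locally uniform for $\mu\in\Mcal^*$.

For $w\in H^1_0(K)$ write $E(w):=\int|\nabla w|^2$ and $V(w):=2\int F(w)$. Suppose $V(w)>0$, and let $D=\{|w|>1\}$. Then $\int m_Dw^2=V+b|D|$, so that $\lambda(rD,rK)\le1$ for $r^2=E/(V+b|D|)$. Hence, for every $\omega\ge W_\mu(K)$,
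\begin{equation}\label{eq:basic}
\Gcal(\mu)\le r^2b|D|+r\omega=E-r^2V+r\omega\le E+\frac{\omega^2}{4V}=E-V+\omega+\frac{(\omega-2V)^2}{4V}.
\end{equation}

\begin{definition}
Let $\mu\in\Mcal^*$. A \emph{$\mu$-minimizer} is a pair $(K,u)$ with $0\le u\in H^1_0(K)$, $2V(u)=W_\mu(K)$ and $E(u)+V(u)=\Gcal(\mu)$.
\end{definition}

\begin{lemma}\label{lem:exist}
Let $\mu\in\Mcal^*$.
\begin{enumerate}
\item If $(K,u)$ is a $\mu$-minimizer, then $K$ achieves $\Gcal(\mu)$, $\{u>1\}$ achieves $\Ecal(K)$, and $-\Delta u=f(u)$, $u>0$ in $K$. Conversely, if $K$ achieves $\Gcal(\mu)$ and $D$ achieves $\Ecal(K)$, then $D=\{u>1\}$ a.e.\ for some $\mu$-minimizer $(K,u)$.
\item A $\mu$-minimizer exists. If $\mu_n\rightharpoonup\mu$ then, up to translations and subsequences, $\mu_n$-minimizers converge to a $\mu$-minimizer, in the Hausdorff distance and in $C^{1,\alpha}_{\rm loc}$.
\end{enumerate}
\end{lemma}
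\begin{proof}
For a $\mu$-minimizer all the inequalities in \eqref{eq:basic}, with $\omega=W_\mu(K)$, are equalities. So $r=1$, and the first claim follows.

Now let $\lambda(D,K)\le1$, and normalize the positive eigenfunction by $\int m_Du^2=b|D|+W_\mu(K)/2$. Its level sets are null, by the equation. We have $V(u)\ge W_\mu(K)/2$, with equality only if $D=\{u>1\}$ a.e., and therefore
\[
E(u)+\frac{W_\mu(K)^2}{4V(u)}\le b|D|+W_\mu(K).
\]
Together with \eqref{eq:basic}, this gives the converse. It also shows that $\Gcal(\mu)$ is the infimum of $E+W_\mu^2/(4V)$ over all pairs with $V>0$.

The last functional is invariant under dilations, so we may impose $W_\mu=2V$. Along a minimizing sequence $E$, $W_\mu$ and $\diam K$ are then bounded. By Poincar\'e's inequality $W_\mu=2V\le C(\diam K)^2\le CW_\mu^2$, so $V$ stays away from zero. The theorems of Blaschke and Rellich give existence. With the semicontinuity of $\Gcal$ and elliptic estimates, they also give the compactness statement.
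\end{proof}

From now on $(K,u)$ is a $\mu$-minimizer and $\Gamma:=\{u=1\}$. Since $K$ is convex, $u\in H^2(K)\cap W^{1,\infty}(K)$, see \cite{G}. The set $\Gamma$ is compact and null, and $u$ is analytic in $K\setminus\Gamma$. Near the points of $\Gamma$ where $\nabla u\ne0$, the curve $\Gamma$ is smooth and $u$ is smooth up to it from both sides \cite{KNS,CGK}. We note that
\begin{equation}\label{eq:nonzero}
\text{for $e\ne0$, the function $u_e$ does not vanish identically on any open set.}
\end{equation}
Otherwise it would vanish on a component of $K\setminus\Gamma$. Then $u$ would be constant on a segment joining a point of this component to its boundary, where $u\in\{0,1\}$.

For $e\in\sphere$ let $\partial_e^-$ (respectively $\partial^+_e$) be the open arc of $\partial K$ where all outer normals satisfy $e\cdot\nu<0$ (respectively $e\cdot\nu>0$). A positive harmonic function which vanishes on a Lipschitz graph is increasing in the transversal direction near the graph, with derivative comparable to the function divided by the distance \cite[Chapter 11]{CS}. Near $\partial K$ we can apply this to $u(x)\cos(\sqrt\beta x_3)$, and we obtain
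\begin{equation}\label{eq:mono}
u_{e'}\ge c\,\frac{u}{\dist(\cdot,\partial K)}\qquad\text{near each point of $\partial_e^-$, for all $e'$ close to $e$.}
\end{equation}

\begin{lemma}\label{lem:flux}
The measure $\mu$ is the image of $|\nabla u|^2\,d\mathcal H^1$ under the Gauss map of $\partial K$.
\end{lemma}
\begin{proof}
Fix $\varphi\in C(\sphere)$. Let $\xi$ be a smooth field with $\xi(x)\cdot\nu<\varphi(\nu)$ whenever $\nu$ is an outer normal at $x\in\partial K$. For small $t>0$, the convex hull of $(\mathrm{Id}+t\xi)(K)$ has support function at most $h_K+t\varphi$. We apply \eqref{eq:basic} to $u\circ(\mathrm{Id}+t\xi)^{-1}$, with $\omega=W_\mu(K)+t\int\varphi\,d\mu$. The last term is $O(t^2)$, and differentiating $E-V$ we get
\[
\int_{\partial K}|\nabla u|^2\,\xi\cdot\nu\,d\mathcal H^1\le\int\varphi\,d\mu .
\]
Given $\eta>0$, a partition of unity provides such a field with $\xi\cdot\nu>\varphi(\nu)-\eta$ outside arbitrarily small neighborhoods of finitely many corners, and bounded independently of their size. Hence $\int_{\partial K}|\nabla u|^2\varphi(\nu)\le\int\varphi\,d\mu$. The same holds for $-\varphi$.
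\end{proof}

\section{Critical points of the minimizers}\label{sec:crit}

\begin{lemma}\label{lem:nodal}
For every $e\in\sphere$, the set $\{u_e>0\}$ is connected.
\end{lemma}
\begin{proof}
Let $Z:=\Gamma\cap\{\nabla u=0\}$ and
\[
Q(\psi,\phi):=\int_K\big(\nabla\psi\cdot\nabla\phi-m_{\{u>1\}}\psi\phi\big)\,dx-b\int_{\Gamma\setminus Z}\frac{\psi\phi}{|\nabla u|}\,d\mathcal H^1 .
\]
Differentiating the equation gives $Q(u_e,\phi)=0$ for $\phi\in C_c^\infty(K\setminus Z)$.

{\it Step 1. There is $a_e\in\R$ such that, for $\alpha\in\R$ and $\phi\in C_c^\infty(K\setminus Z)$,}
\begin{equation}\label{eq:stab}
\int f(u)\phi=\alpha a_e\quad\Longrightarrow\quad Q(\phi,\phi)+2\alpha\,Q(u_e^+,\phi)\ge0 .
\end{equation}
Let $u_t^+:=\max\{u,u(\cdot+te)\}$ and $u_t^-:=\min\{u,u(\cdot-te)\}$. Since $u_t^-$ is a translate of $\min\{u,u(\cdot+te)\}$,
\[
(E-V)(u_t^+)+(E-V)(u_t^-)=2(E-V)(u).
\]
These functions are supported in bodies of cost at most $\omega^\pm:=W_\mu(K)\pm t\int(e\cdot\nu)^-d\mu$. Moreover $(u_t^\pm-u)/t\to\pm u_e^+$ in $L^2$, in $H^1_{\rm loc}(K)$ and locally uniformly. Define $a_e:=\frac14\int(e\cdot\nu)^-d\mu-\int f(u)u_e^+$. If $\int f(u)\phi=a_e$, then $w^\pm:=u_t^\pm\pm t\phi$ satisfy $\omega^\pm-2V(w^\pm)=o(t)$. On the support of $\phi$ we expand to second order, using the coarea formula near $\Gamma$:
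\[
(E-V)(w^\pm)-(E-V)(u_t^\pm)=t^2\big(Q(\phi,\phi)+2Q(u_e^+,\phi)\big)+o(t^2).
\]
Adding the two inequalities \eqref{eq:basic} for $w^\pm$, we obtain \eqref{eq:stab} for $\alpha=1$, and so for all $\alpha\neq0$. For $\alpha=0$ one uses $u\pm t\phi$.

The divergence theorem on nearby level sets gives $\int_{\Gamma\setminus Z}|\nabla u|<\infty$. By truncation and mollification, both \eqref{eq:stab} and $Q(u_e,\phi)=0$ then extend to continuous $\phi\in H^1_0(K)$ with $|\phi|\le C|\nabla u|$ near $Z$.

{\it Step 2. Conclusion.} By \eqref{eq:mono}, one component of $\{u_e>0\}$ contains a one-sided neighborhood of $\partial_e^-$, and $u_e<0$ near $\partial_e^+$. Suppose that $A$ is another component, and let $\psi_1:=u_e\ind{A}$. The rest of $\partial K$ consists of two points or segments parallel to $e$, where $u_e$ has zero trace. Hence $\psi_1\in H^1_0(K)$ and
\[
Q(\psi_1,\psi_1)=Q(u_e^+,\psi_1)=Q(u_e,\psi_1)=0 .
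\]
Choose $(\alpha,\alpha')\ne(0,0)$ with $\alpha'\int f(u)\psi_1=\alpha a_e$. Then $\phi=\alpha'\psi_1$ gives equality in \eqref{eq:stab}. Therefore $\psi:=\alpha u_e^++\alpha'\psi_1$ satisfies $Q(\psi,\phi)=c\int f(u)\phi$ for some constant $c$ and all $\phi\in C_c^\infty(K\setminus Z)$. Since $\psi=0$ in $\{u_e<0\}$, we have $c=0$.

Thus $\psi$ is analytic in a collar of $\partial K$. It vanishes near $\partial_e^+$ and equals $\alpha u_e$ near $\partial_e^-$, so $\alpha=0$. It follows that $-\Delta\psi_1+\beta\psi_1\ge0$ in $K\setminus Z$, and the strong maximum principle yields $\partial A\cap K\subset Z$. Take a maximal segment in $A$ parallel to $e$. Its endpoints are not on $\partial_e^\pm$, so they belong to $Z$. Then $u=1$ at both of them, which contradicts $u_e>0$.
\end{proof}

Since $\{u_e>0\}$ and $\{u_e<0\}$ are both connected, the Jordan curve theorem shows that
\begin{equation}\label{eq:four}
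\text{there is no point at which four sectors with alternating signs of $u_e$ meet.}
\end{equation}

\begin{proposition}\label{prop:crit}
The function $u$ has exactly one critical point $x_1$, and $D^2u(x_1)<0$.
\end{proposition}
\begin{proof}
Let $x_1$ be a maximum point, so that $u(x_1)>1$. If $D^2u(x_1)e=0$, then $u_e$ is a nontrivial solution of $-\Delta u_e=u_e$ vanishing at least to second order at $x_1$. This contradicts \eqref{eq:four}.

Suppose that $x_2$ is another critical point. If $u_e\ge0$ near $x_2$, then $-\Delta u_e+\beta u_e=b\,\partial_e(u\ind{\{u>1\}})\ge0$ there. The strong maximum principle then contradicts \eqref{eq:nonzero}. So, for every $e$, the point $x_2$ lies in the closure of both $\{u_e>0\}$ and $\{u_e<0\}$.

Take a path from $\partial_e^-$ to $\partial_e^+$ which crosses $x_1$ along a segment of direction $e$, with $u_e>0$ before $x_1$ and $u_e<0$ after it. Close the path with a counterclockwise arc of $\partial K$, and let $n(e)$ be the winding number of the resulting curve about $x_2$. Two such curves differ by a loop in $\{u_e>0\}\cup\partial_e^-$ and a loop in $\{u_e<0\}\cup\partial_e^+$. Neither loop winds about $x_2$, because the set of the opposite sign is connected, reaches $\partial K$, and accumulates at $x_2$. Hence $n(e)$ is well defined.

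By \eqref{eq:mono} and $D^2u(x_1)<0$, the same path can be used for all nearby directions, so $n$ is constant. But the reversed path can be used for $-e$, which gives $n(e)+n(-e)=1$. This is a contradiction.
\end{proof}

In $K\setminus\{x_1\}$ we define
\[
q:=|\nabla u|^2,\qquad P:=\tfrac12q+F(u),\qquad \nu=(\cos\vartheta,\sin\vartheta):=-\nabla u/|\nabla u| ,
\]
and we let $\bar P:=F(u(x_1))$. The equation gives
\begin{equation}\label{eq:CR}
\nabla P=-\operatorname{cof}(D^2u)\nabla u=q\,(\nabla\vartheta)^\perp,\qquad \diverg(q\nabla\vartheta)=\diverg(q^{-1}\nabla P)=0 .
\end{equation}
As $q$ is locally Lipschitz, $P$ and $\vartheta$ are of class $C^1$. They are smooth up to $\Gamma$ from both sides.

\begin{proposition}\label{prop:hodo}
The map $(P,\vartheta)$ is a diffeomorphism of $K\setminus\{x_1\}$ onto an open set of the form $\Sigma=\{P_0(\vartheta)<P<\bar P\}$, with $P_0\ge0$.
\end{proposition}
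\begin{proof}
At a critical point of $\vartheta$, the Hartman--Wintner theorem \cite{HW} and \eqref{eq:nonzero} would give four sectors on which $\vartheta$ is alternately larger and smaller than its value there. This is excluded by \eqref{eq:four}, so the map is a local diffeomorphism.

It follows that $\{u_e=0\}$ is a regular curve across which $u_e$ changes sign. By Lemma \ref{lem:nodal} it is a single arc. The point $x_1$ cuts it into the two level sets $\{\nu=\pm e^\perp\}$, and on each of them $P$ is strictly monotone. By \eqref{eq:CR}, $P$ has a strict local maximum at $x_1$. Finally $\liminf P\ge0$ at $\partial K$.
\end{proof}

We now regard $x$ and $u$ as functions of $(P,\vartheta)$. From \eqref{eq:CR},
\begin{equation}\label{eq:xP}
x_P\cdot\nu=-q^{-1/2}u_P,\qquad x_\vartheta\cdot\nu=-q^{-1/2}u_\vartheta,\qquad x_\vartheta\cdot\nu^\perp=q^{1/2}u_P .
\end{equation}
In particular $(u_P,u_\vartheta)\neq(0,0)$, and the curvature of the level curves of $u$ is
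\begin{equation}\label{eq:kappa}
\kappa=\nu^\perp\cdot\nabla\vartheta=q^{1/2}|\nabla\vartheta|^2\,u_P .
\end{equation}

\section{Uniqueness for the relaxed problem}\label{sec:uniq}

For $P>0$ let $M:=\sqrt{2P+b}$ and $q(t,P):=2(P-F(t))$, which is positive for $0\le t<M$. Define
\[
S(u,P):=\int_0^uq^{1/2}\,dt,\qquad T(u,P):=\int_0^uq^{-1/2}\,dt,\qquad U(u,P):=\int_0^uq^{-3/2}\,dt .
\]
Let $S_*(P)$ and $T_*(P)$ be the values of $S$ and $T$ at $u=M$, so that $S_*'=T_*$. As $U$ increases from $0$ to $+\infty$, we can write $S=\Acal(U,P)$, and $\Acal_U=q^2$.

\begin{lemma}\label{lem:scale}
The function $\gamma:=PT_*/S_*$ is strictly increasing, with values in $(0,1)$. Given $P_2>0$, let $\sigma_r:=S_*(rP_2)/S_*(P_2)$. Then, for $U>0$, $0<P<P_2$ and $0<r<1$,
\begin{equation}\label{eq:scale}
\Acal(\sigma_rr^{-2}U,rP)>\sigma_r\,\Acal(U,P).
\end{equation}
\end{lemma}
\begin{proof}
Write $T_*=T_0+T_1$, with $T_0=\int_0^1(2P+\beta t^2)^{-1/2}dt$ and $T_1=\arctan\sqrt{2P+\beta}$. An integration by parts gives $2S_*=2PT_*+bT_1$. Both $\sqrt P\,T_0$ and $\sqrt P/T_1$ are increasing. Hence so is $PT_*/T_1$, which proves the first claim.

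We differentiate $\sigma_r^{-1}\Acal(\sigma_rr^{-2}U,rP)$ in $r$, using $r\sigma_r'/\sigma_r=\gamma(rP_2)$. Then \eqref{eq:scale} reduces to
\[
R:=(2-c)q^2U+cS-P\Acal_P>0\qquad\text{for }0<u<M,\quad\gamma(P)\le c<1 .
\]
For $u\le1$, homogeneity gives $P\Acal_P=q^2U+S$. Thus $R=(1-c)(q^2U-S)$, which is positive because $q$ increases with $t$ on $(0,1)$.

For $u>1$ we have $q=M^2-u^2$ and $\Acal_P=T+q^2Y$, where $Y:=3\int_0^uq^{-5/2}dt$. Put $\tau=u/\sqrt q$. Up to functions of $P$, we have $U=\tau/M^2$ and $Y=\tau/(M^2q)+2\tau/M^4$. Therefore, with $\omega=2P/M^2\in(0,1)$ and some $C=C(P,c)$,
\[
\partial_uR=\frac{2q^{3/2}}{M^2}\Big[(1-\omega)+C\tau+(\omega-3+2c)\tau^2\Big].
\]
The bracket changes sign only once for $\tau>0$, from positive to negative. Since $R>0$ at $u=1$, and $R\to cS_*-PT_*\ge0$ as $u\to M$, we are done.
\end{proof}

By the equation, the rows of $P\,\mathrm{Id}-\nabla u\otimes\nabla u$ are curl free. So this matrix is the differential of a Lipschitz map $\mathbf a\colon\overline K\to\R^2$. Along $\partial K$ we have $d\mathbf a=\frac12|\nabla u|^2dx$. By Lemma \ref{lem:flux}, $\mathbf a$ maps $\partial K$ onto the boundary of a body $K^*$ with surface area measure $\mu/2$, and it preserves outer normals. Up to translations $K^*$ depends only on $\mu$; we fix it so that $0\in K^*$.

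Define on $[0,\bar P)\times\sphere$
\[
H:=(\mathbf a-Px)\cdot\nu-S\quad\text{in }\Sigma,\qquad H:=h_{K^*}-Ph_K\quad\text{outside }\Sigma ,
\]
and extend $u,S,T,U$ by zero outside $\Sigma$. Using \eqref{eq:xP}, in $\Sigma$ we find $H_\vartheta=(\mathbf a-Px)\cdot\nu^\perp$ and
\begin{equation}\label{eq:H}
H_P=-x\cdot\nu-T,\qquad H_{PP}=U,\qquad H_{\vartheta\vartheta}+H=-S .
\end{equation}
Consequently
\begin{equation}\label{eq:porous}
U_{\vartheta\vartheta}+U+S_{PP}=0\qquad\text{in }\Sigma .
\end{equation}
If $x\to x_0\in\partial K$, then by \eqref{eq:mono} every limit of $\nu$ is an outer normal at $x_0$, and $u/\sqrt q\to0$. Hence $S\to0$ and $T=\beta^{-1/2}\operatorname{artanh}(\sqrt\beta\,u/\sqrt q)\to0$. It follows that $H$ and $H_P$ are continuous on $[0,\bar P]\times\sphere$, and that $H$ is convex in $P$. Moreover
\begin{equation}\label{eq:Hsub}
H_{\vartheta\vartheta}+H\ge-S\qquad\text{in the sense of distributions, for each }P\in(0,\bar P).
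\end{equation}
Indeed, the functions $U(\eta,P)$ and $S(\eta,P)$ also solve \eqref{eq:porous}, for every constant $\eta$. Applying Kato's inequality on $\{u>\eta\}$ and letting $\eta\to0$, we get $U_{\vartheta\vartheta}+U+S_{PP}\ge0$ on the whole cylinder. So $H_{\vartheta\vartheta}+H+S$ is convex in $P$. It vanishes for $P$ near $\bar P$, hence it is nonnegative.

\begin{proposition}\label{prop:uniq}
For every $\mu\in\Mcal^*$, the $\mu$-minimizer is unique up to translations.
\end{proposition}
\begin{proof}
Consider two minimizers, with potentials $H_1,H_2$ and maximal values $P_1\le P_2$ of $P$. A translation by $a$, with $K^*$ fixed, changes $H$ by $-P\,a\cdot\nu$. So we may assume that
\[
H_i(0,\cdot)=h_{K^*},\qquad H_i(P_i,\cdot)\equiv-S_*(P_i).
\]
For $0<r<r_1:=P_1/P_2$ and $a\in\R^2$ set
\[
\widetilde H(P,\vartheta):=\sigma_rH_2(P/r,\vartheta)+P\,a\cdot\nu,\qquad 0\le P\le rP_2 .
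\]
Let $\mathcal P$ be the open set of parameters $(r,a)$ for which $\widetilde H<H_1$ at $P=rP_2$. By \eqref{eq:Hsub}, $H_1(P,\cdot)+S_*(P)$ is the support function of a body for $P<P_1$. Hence each slice of $\mathcal P$ at fixed $r$ is convex and nonempty, and $\mathcal P$ is connected.

{\it Step 1. For all parameters in $\mathcal P$ we have $\widetilde H<H_1$.} This holds at $P=0$, because $\sigma_r<1$. For $a=0$ and $r$ small it holds everywhere, by the convexity of $\widetilde H$ in $P$. So it is enough to exclude that $H_1-\widetilde H\ge0$ vanishes at a point $(P,\vartheta)$ with $0<P<rP_2$.

If this point is not in $\Sigma_1$, then convexity gives
\[
h_{K^*}=H_1-P\,\partial_PH_1=\widetilde H-P\,\partial_P\widetilde H\le\widetilde H(0,\vartheta)=\sigma_rh_{K^*},
\]
which is false. If it is in $\Sigma_1$, we claim that $\sigma_rS_2(P/r,\vartheta)<S_1(P,\vartheta)$. This is clear when $(P/r,\vartheta)\notin\Sigma_2$. Otherwise, comparing second derivatives in $P$ gives $U_1\ge\sigma_rr^{-2}U_2$, and the claim follows from \eqref{eq:scale}. By \eqref{eq:H} and \eqref{eq:Hsub}, $(1+\partial_\vartheta^2)(H_1-\widetilde H)$ is then strictly negative near the point. This is impossible at a zero minimum.

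{\it Step 2. Conclusion.} If $(r,a)\in\mathcal P$ and $r\to r_1$, then $a\to0$. Therefore $\sigma_{r_1}H_2(P/r_1,\cdot)\le H_1$, with equality at $P=P_1$. We compare the derivatives in $P$ there, using \eqref{eq:H}, and average over $\vartheta$. We obtain $\sigma_{r_1}r_1^{-1}T_*(P_2)\le T_*(P_1)$, that is, $\gamma(P_2)\le\gamma(P_1)$. Hence $P_1=P_2$ and $H_2\le H_1$. Exchanging the roles gives $H_1=H_2$. By \eqref{eq:H}, $H$ determines $u$ and $x$ as functions of $(P,\vartheta)$, so the minimizers coincide.
\end{proof}

\section{A lower bound for the curvature of the level curves}\label{sec:curv}

By \eqref{eq:kappa}, we have to bound $u_P$ from below. We replace $P$ by $\ell:=\log M$ and write
\[
v:=u_\vartheta,\qquad \zeta:=\frac q{M^2},\qquad z:=1-\frac{u^2}{M^2},\qquad \eps:=\frac\beta{M^2}<1 .
\]
Note that $\zeta=z$ where $u\ge1$. Equation \eqref{eq:porous} becomes
\begin{equation}\label{eq:pde}
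u_{\vartheta\vartheta}+\zeta^2u_{\ell\ell}+B=0,\qquad B:=2\zeta(1-\zeta)u_\ell+\frac{f(u)}{M^2}\Big(\frac{3v^2}{\zeta}-\zeta u_\ell^2\Big).
\end{equation}

We shall fix first a small universal $s>0$, and then $\beta_0=\beta_0(s)\ge s^{-2}$ large. Recall that $M^2>\beta\geq\beta_0$. Unless otherwise stated, the constants in $O(\cdot)$ are universal. Let $u_*:=2^{1/s}/s$ and
\[
\varrho:=\Big(\frac{u^2}z+\frac{v^2}{z^3}\Big)^{1/2},\qquad n:=(s\varrho)^{-s},\qquad k:=z-2s\eps(1-u^2)^+ .
\]
We define two functions of $(\ell,u,v)$:
\[
G_0:=\frac{(u-1)^+}4+\frac{(u^2-1)^+}M\quad(u\le u_*),\qquad\qquad G_1:=u(1-nk).
\]
Put $G:=\max\{G_0,G_1\}$ for $u\le u_*$ and $G:=G_1$ for $u>u_*$. For $u\ge u_*$ we have $n\le1/2$. So $G_1>G_0$ at $u=u_*$ when $\beta_0$ is large. Thus $G$ is continuous, and $0\le G\le u$.

\begin{proposition}\label{prop:barrier}
The constants $s$ and $\beta_0$ can be chosen so that the following holds. If $\beta\ge\beta_0$ and a $\mu$-minimizer satisfies $u_\ell\ge G$ in $\Sigma$, then $u_\ell>G$ in $\Sigma$.
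\end{proposition}
\begin{proof}
Suppose that $u_\ell=G$ at some point. Let $g\in\{G_0,G_1\}$ be a function which equals $G$ there. Then $\Psi:=u_\ell-g$ has a zero local minimum at that point.

{\it Step 1. A necessary condition when $u\neq1$.} Define a function $\Pi(\ell,u,v)$ and two vector fields by
\begin{gather*}
\Pi:=-\frac{\zeta^2(g_\ell+gg_u+vg_ug_v)+B|_{u_\ell=g}}{1+\zeta^2g_v^2},\\
\Dt:=v\partial_u+\Pi\partial_v,\qquad \Dl:=\partial_\ell+g\partial_u+(\Dt g)\partial_v .
\end{gather*}
Equivalently, $\Pi+\zeta^2\Dl g+B=0$. Substituting $u_\ell=g+\Psi$ in \eqref{eq:pde}, we see that, up to a smooth multiple of $\Psi$,
\[
u_{\vartheta\vartheta}-\Pi=-\frac{\zeta^2(\Psi_\ell+g_v\Psi_\vartheta)}{1+\zeta^2g_v^2}.
\]
At the minimum point $\Psi=0$ and $\nabla\Psi=0$. There, the identity $\partial_\ell u_{\vartheta\vartheta}=\partial_\vartheta^2(g+\Psi)$ gives
\begin{equation}\label{eq:nec}
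\Dcal:=\Dt^2g-\Dl\Pi=-\frac{\zeta^2\Psi_{\ell\ell}+\Psi_{\vartheta\vartheta}}{1+\zeta^2g_v^2}\le0 .
\end{equation}
Explicitly,
\begin{equation}\label{eq:D}
\Dcal=g_{uu}v^2+(2vg_{uv}+g_u)\Pi+g_{vv}\Pi^2-X\Pi,\qquad X:=\partial_\ell+(g-vg_v)\partial_u+vg_u\partial_v .
\end{equation}
This computation applies to any equation of the form $u_{\vartheta\vartheta}+\zeta^2u_{\ell\ell}+B(\ell,u,\nabla u)=0$. In Steps 2--4 we show that $\Dcal>0$.

{\it Step 2. The case $u<1$.} Write $g=uc$ and $\Pi=u\pi$, where $0\le c\le1$ at our point. Put
\[
\xi:=u^2,\qquad\theta:=v\partial_v,\qquad y:=\eps u^2,\qquad\Theta:=\eps v^2/\zeta^2 .
\]
Here $f(u)/M^2=-\eps u$, $\ y<\zeta\le1$ and $1-\zeta\le2\eps$. Formula \eqref{eq:D} reads
\begin{equation}\label{eq:DE}
\frac{\Dcal}u=(6c_\xi+4\xi c_{\xi\xi})v^2+(3\theta c+2\xi c_\xi+4\xi\,\theta c_\xi)\pi+\xi c_{vv}\pi^2-X\pi ,
\end{equation}
where $X=\partial_\ell+(c-\theta c)u\partial_u+(c+2\xi c_\xi)\theta$ and $\pi=\pi_0+\pi_1$, with
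\begin{align*}
\pi_0&=\frac{3\eps v^2}\zeta-c^2\zeta(\zeta+y)-2c\zeta(1-\zeta),\\
\pi_1&=-\zeta^2\,\frac{c_\ell+2\xi cc_\xi+(c+2\xi c_\xi)\theta c+\xi c_v^2\pi_0}{1+\zeta^2\xi c_v^2}.
\end{align*}
Let $X_0:=\partial_\ell+c(u\partial_u+\theta)$ act with $c$ frozen. Then $X_0\zeta=2(1-\zeta+cy)$, while $y$ and $\eps v^2$ are multiplied by $-2(1-c)$. Hence
\begin{equation}\label{eq:frozen}
\begin{split}
-X_0\pi_0={}&6\Theta\big(1-c(\zeta-y)\big)+2c(1-\zeta+cy)\big[2(1-\zeta)+cy-2(1-c)\zeta\big]\\
&-2c^2(1-c)\zeta y\ \ge\ (1-c)(6\Theta-C\eps).
\end{split}
\end{equation}
If $g=G_0$, then $c\equiv0$ and $\Dcal=6u\Theta$. This is positive, since $u_\ell=0$ forces $v\ne0$.

Let now $g=G_1$, so that $c=1-nk$ and $1-3s\le k\le1$. From $c\ge0$ we get $s\varrho\ge(1-3s)^{1/s}$. Hence $n=O(1)$, $v^{-2}=O(s^2)$ and $\eps=O(s^2\Theta)$. Since also $M^{-2}\le s^2\eps$, differentiating $c$ gives
\begin{equation}\label{eq:cder}
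\begin{gathered}
\theta c=sn(1+O(s)),\qquad v^2c_\xi=\tfrac12sn+O\big(sn(s+\Theta)\big),\\
v^2c_{\xi\xi}=O\big(sn(s+\Theta)\big).
\end{gathered}
\end{equation}
Apart from $\theta c$, every first or second derivative of $c$ with respect to $\partial_\xi,\partial_\ell,\theta$ is $O(sn(s+\eps))$. In particular $c_{vv}=O(sn/v^2)$.

Write $\simeq$ for equality up to $O(sn(s+\Theta))$. We have $\pi=-c^2+O(s+\eps v^2/\zeta)$. So the first three terms in \eqref{eq:DE} are $\simeq3sn$, $\simeq-3snc^2$ and $\simeq0$. Moreover $X\pi_1\simeq0$. Finally, $\partial_c\pi_0=-2c+O(\eps)$ and $Xc=snc+O(sn(s+\eps))$, so that $-X\pi_0\simeq-X_0\pi_0+2snc^2$. By \eqref{eq:frozen},
\[
\frac{\Dcal}u\ge n\Theta\,(6+O(s))+sn\,(3-c^2+O(s))>0 .
\]

{\it Step 3. The case $1<u<u_*$, $g=G_0$.} In this step the constants may depend on $u_*$. We have $\zeta=1-u^2/M^2$ and $f(u)=u$. Therefore $\Pi=-g_\ell-gg_u+O\big(M^{-2}(v^2+u-1)\big)$, and the error keeps this form after applying $X$. Up to such an error,
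\[
\Dcal=g_{u u}(v^2+g^2)+2gg_{u\ell}+g_{\ell\ell}=\frac1M\Big(2v^2+\frac{(u-1)^2}8+u-1\Big).
\]
Hence $\Dcal>0$ if $\beta_0$ is large.

{\it Step 4. The case $u>1$, $g=G_1$.} We take $\tau:=u/\sqrt q$ as the unknown, and let $p:=\tau_\vartheta$. Then $z=(1+\tau^2)^{-1}$, $\varrho^2=M^2(\tau^2+p^2)$, and \eqref{eq:pde} becomes
\[
\tau_{\vartheta\vartheta}+\tau+(\partial_\ell+2)(z^2\tau_\ell)=0 .
\]
Since $u_\ell-G_1=Mz^{3/2}(\tau_\ell+n\tau)$, we can apply Step 1 to this equation, with $(\tau,p)$ in place of $(u,v)$ and $g=-n\tau$. Put
\[
c:=1-n,\qquad j:=\frac{p^2}{\tau^2+p^2},\qquad d:=\frac{\tau p}{\tau^2+p^2},\qquad\text{so that }d^2=j(1-j).
\]
Since $\varrho\ge M\tau$, for $\beta_0$ large we have
\begin{equation}\label{eq:small}
n(1-z)\le(sM)^{-s}\,\frac{\tau^{2-s}}{1+\tau^2}\le s^2 .
\end{equation}
We claim that, at our point,
\begin{equation}\label{eq:active}
|c|\le1,\qquad\max\{c^2,j\}\ge1/81 .
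\end{equation}
If $u\ge u_*$, then $c\ge1/2$. If $u<u_*$, then $u(1-nz)\ge(u-1)/4$, and so $n\le1+s^2$ by \eqref{eq:small}. For $u\ge2$ we deduce $c\ge1/9$. For $u\le2$ we have $s\varrho\ge1/2$, and thus $1-j=u^2/(z\varrho^2)=O(s^2)$. This proves \eqref{eq:active}.

Write $\Pi=\tau(\chi-1)$. Then $\Dt\log\varrho=d\chi$ and $\Dl\log\varrho=c+snd^2\chi$. The definition of $\Pi$ gives
\[
\chi=z^2n\;\frac{1+c-sc+4n(1-z)}{1+s^2n^2z^2d^2},
\]
and \eqref{eq:nec} gives
\[
\frac{\Dcal}\tau=sn\big(2j\chi+\Dt(d\chi)-sd^2\chi^2\big)-\Dl\chi .
\]
The derivatives we need are
\begin{gather*}
\Dt d=j-(1-j)(1-\chi)-2d^2\chi,\qquad\Dl d=O(s),\\
d\,\Dt z=-2jz(1-z),\qquad\Dl z=2nz(1-z).
\end{gather*}
Together with \eqref{eq:small}, they yield $\chi=1-c^2+O(s)$ and
\[
\frac{n\chi}{z^2n}=1-c^2+O(s),\qquad \frac{nd\,\Dt\chi}{z^2n}=O(s),\qquad\frac{\Dl\chi}{z^2n}=-2sc^2+O(s^2).
\]
Therefore
\[
\begin{split}
\frac{\Dcal}{s\tau z^2n}&=2c^2+(1-c^2)\big[3j-c^2(1-j)-2(1-c^2)j(1-j)\big]+O(s)\\
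&\ge c^2+(1-c^2)j+O(s).
\end{split}
\]
By \eqref{eq:active}, this is positive for $s$ small.

{\it Step 5. The case $u=1$.} Let $[\,\cdot\,]$ denote the limit from $\{u>1\}$ minus the limit from $\{u<1\}$. Gradients are taken in the variables $(\ell,\vartheta)$. Since $u$ is $C^1$ and piecewise smooth, $[D^2u]=J\,\nabla u\otimes\nabla u$ for some $J$. By \eqref{eq:pde},
\[
J\,(v^2+\zeta^2g^2)=-\frac b{M^2}\Big(\frac{3v^2}\zeta-\zeta g^2\Big).
\]
Moreover $[\nabla\Psi]=\big(J(g-vg_v)-[g_u]\big)\nabla u$. As $\Psi$ has a minimum, necessarily
\[
J(g-vg_v)\ge[g_u].
\]
For $g=G_0$ the left-hand side vanishes and the right-hand side is positive. For $g=G_1$ we have $v^{-2}=O(s^2)$, as in Step 2, and so $J=-3\eps(1+O(s))$. By \eqref{eq:cder}, $g-vg_v\ge-sn(1+O(s))$. The left-hand side is then at most $3s\eps n(1+O(s))$, whereas $[g_u]=4s\eps n$. In both cases we have a contradiction.
\end{proof}

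\begin{remark}
Where $u>1$, the inequality $u_\ell\ge u$ expresses the concavity of $\log u$. The bound $u_\ell\geq G$ approaches it as $\varrho\to\infty$. Log-concavity itself would fail the test of Step 5, because $J>0$ when $v$ is small. This is why $G$ depends on $v$.
\end{remark}

\section{Proof of the main results}\label{sec:proofs}

We dilate $\Omega$ so that $\Lambda(\delta)=1$. Since $\lambda(D,\Omega)$ is strictly decreasing in $D$, we have $\Ecal(\Omega)=b\delta$, and $\Ecal(\Omega)$ is achieved exactly by the optimal sets of \eqref{eq:main}.

\begin{proposition}\label{prop:dual}
For every $\beta>0$, there exists $\mu\in\Mcal^*$ such that $\Omega$ achieves $\Gcal(\mu)$.
\end{proposition}
\begin{proof}
Assume $0\in\Omega$. Since $\lambda(\Omega,\Omega)<1$, there is $r<1$ with $\lambda(r\Omega,r\Omega)\le1$. So
\[
\Gcal(\mu)-W_\mu(\Omega)\le b|\Omega|-(1-r)W_\mu(\Omega).
\]
For $0<\eta<1$, the left-hand side therefore has a maximizer $\mu_\eta$ in $\eta\,d\vartheta+\Mcal\subset\Mcal^*$, of mass bounded independently of $\eta$. Let $K_\eta$ be the body of the $\mu_\eta$-minimizer.

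Take $\mu'\in\eta\,d\vartheta+\Mcal$, and let $K^t$ be the body associated with $\mu^t=\mu_\eta+t(\mu'-\mu_\eta)$. Then $\Gcal(\mu^t)\ge\Gcal(\mu_\eta)+t\int h_{K^t}\,d(\mu'-\mu_\eta)$. By Lemma \ref{lem:exist} and Proposition \ref{prop:uniq}, $K^t\to K_\eta$ up to translations as $t\to0$. The maximality of $\mu_\eta$ yields
\begin{equation}\label{eq:kkt}
\int(h_{K_\eta}-h_\Omega)\,d(\mu'-\mu_\eta)\le0 .
\end{equation}
In particular $\int(h_{K_\eta}-h_\Omega)\,d\mu''\le0$ for all $\mu''\in\Mcal$. By the minimax theorem, $\min_a\max_\nu(h_{K_\eta}+a\cdot\nu-h_\Omega)\le0$. So we may assume that $K_\eta\subset\Omega$, and then $\Ecal(\Omega)\le\Ecal(K_\eta)$. Choosing $\mu'=\eta\,d\vartheta$ in \eqref{eq:kkt}, we obtain
\[
\Ecal(\Omega)+W_{\mu_\eta}(\Omega)\le\Ecal(K_\eta)+W_{\mu_\eta}(K_\eta)+C\eta=\Gcal(\mu_\eta)+C\eta .
\]
By upper semicontinuity, $\Omega$ achieves $\Gcal(\mu)$ for any weak limit $\mu$ of $\mu_\eta$ as $\eta\to0$.

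If $\mu$ were concentrated on $\{\pm e^\perp\}$, adding to $\Omega$ a segment parallel to $e$ would leave $W_\mu$ unchanged and strictly decrease $\Ecal$. Hence $\mu\in\Mcal^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:struct}]
By Proposition \ref{prop:dual} and Lemma \ref{lem:exist}, every optimal set has the form $\{u>1\}$ for a $\mu$-minimizer $(\Omega,u)$, with $\mu$ independent of the set. No nontrivial translation preserves $\Omega$. So the theorem follows from Propositions \ref{prop:uniq} and \ref{prop:crit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show that $u_\ell>G$ for every $\mu$-minimizer, translated so that $x_1=0$. Since $G\ge0$, the theorem then follows from \eqref{eq:kappa} and Proposition \ref{prop:dual}.

Observe first that, by Lemma \ref{lem:exist} and Proposition \ref{prop:uniq}, $u$ depends continuously on $\mu\in\Mcal^*$ in $C^{1,\alpha}_{\rm loc}$. By \eqref{eq:CR} and Schauder estimates, $\nabla P$ and $\nabla\vartheta$ also do, locally uniformly in $K\setminus\{0\}$. The same is therefore true of $u_\ell-G$, seen as a function of $x$.

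{\it Step 1. The measure $\mu=d\vartheta$.} By uniqueness, $K$ is a disc and $u=u(r)$ is radial. Thus $v=0$ and $u_P=r/|u'|>0$. Where $u\le1$ we have $\varrho\le2$, so $nk\ge(2s)^{-s}(1-3s)>1$ and $G=0$. Where $u>1$, the equation gives
\[
\big(r^2(u^2+u'^2)+ruu'\big)'=r(u^2+u'^2)>0 .
\]
Hence $rM^2>u|u'|$, that is, $u_\ell>u\ge G$.

{\it Step 2. Measures with smooth positive density.} Let $\mu=\varphi\,d\vartheta$, and consider the minimizers $(K_t,u_t)$ associated with $\varphi_t=1-t+t\varphi$, for $t\in[0,1]$. Their gradients are uniformly bounded. By Lemma \ref{lem:flux} and Hopf's lemma, $\partial K_t$ has neither corners nor segments, and its curvature is $|\nabla u_t|^2/\varphi_t(\vartheta)$. So the boundaries are uniformly $C^{1,1}$. Then $u_t$ is uniformly $C^{1,\alpha}$ up to the boundary, where $|\nabla u_t|\ge c>0$. It follows that the curvature is H\"older continuous and bounded away from zero, and that $u_t$ is uniformly $C^{2,\alpha}$ near $\partial K_t$. By \eqref{eq:kappa} and $G\le u$, we get $u_\ell-G\ge c>0$ in a uniform neighborhood of $\partial K_t$.

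Near the origin, let $\lambda_1,\lambda_2>0$ be the eigenvalues of $-D^2u_t(0)$, so that $\lambda_1+\lambda_2=u_t(0)$. By \eqref{eq:CR},
\[
u_P=\frac{\nabla u\cdot\nabla P}{|\nabla P|^2}\ge\frac1{\max\{\lambda_1,\lambda_2\}}+O(|x|).
\]
Since $M\to u_t(0)$ as $x\to0$, we have $u_\ell-u\ge c>0$ in a uniform punctured neighborhood of the origin.

Consequently, the set of those $t$ for which $u_\ell>G$ everywhere is open. It is closed by Proposition \ref{prop:barrier}, and it contains $0$ by Step 1. So it contains $t=1$.

{\it Step 3. General measures.} Every $\mu\in\Mcal^*$ is a weak limit of measures in $\Mcal^*$ with smooth positive density, obtained by convolution on $\sphere$. By Step 2 the $\mu$-minimizer satisfies $u_\ell\ge G$, and Proposition \ref{prop:barrier} makes the inequality strict.
\end{proof}

\end{document}
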